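# Stack machines, heptagons of groups, and higher isoperimetric spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge 2$, and let $\alpha\ge 1$ be a real number that can be computed to $m$ binary places in time $O(2^m)$. We construct a group with a finite classifying space whose $k$–dimensional Dehn function is $x^\alpha$. In particular, the $k$–dimensional isoperimetric spectrum contains every rational number, and indeed every algebraic number, in $[1,\infty)$. The groups are semidirect products $F\rtimes H$ with $F$ free. For $k=2$ the group $H$ is assembled from seven copies of a group that simulates a stack machine. A doubling construction then raises the dimension without changing the exponent.

## Introduction

The $k$–dimensional Dehn function $\delta^{(k)}(x)$ of a group measures the volume needed to fill $k$–spheres of volume at most $x$ in the universal cover of a classifying space. The power functions that occur are recorded by the *isoperimetric spectrum*
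$$\mathrm{IP}^{(k)}=\{\alpha\in[1,\infty)\mid x^\alpha\simeq\delta^{(k)}_G(x)\text{ for some group $G$ of type }\mathcal F_{k+1}\}.$$
We call a real number *computable in time $T(m)$* if a deterministic multitape Turing machine, given $m$, finds a dyadic rational within $2^{-m}$ of it in at most $T(m)$ steps.

The case $k=1$ is well understood. Brady and Bridson [5] showed that the closure of $\mathrm{IP}^{(1)}$ is $\{1\}\cup[2,\infty)$. By work of Sapir, Birget and Rips [11] and of Olshanskii [9], the spectrum contains every $\alpha\ge2$ computable in time $2^{O(2^m)}$; see Sapir [10].

Much less has been known for $k\ge2$. Brady, Bridson, Forester and Shankar [6] used snowflake groups to prove that
$$\mathbb Q\cap[(k+1)/k,\infty)\subset \mathrm{IP}^{(k)}.$$
Here $(k+1)/k$ is the Euclidean exponent. Brady and Forester [7] then found a dense set of exponents below it. Their exponents are all transcendental, by the Gelfond–Schneider theorem, so they do not address the rational numbers in $(1,(k+1)/k)$. By the same theorem, neither construction produces an irrational algebraic exponent. Our first result supplies all of these numbers in dimension two.

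**Theorem A.** *Let $\alpha>1$ be computable in time $O(2^m)$. Then there is a group with a finite $3$–dimensional classifying space and with $\delta^{(2)}(x)\simeq x^\alpha$.*

Our second result gives the same exponents in all higher dimensions.

**Theorem B.** *Let $\alpha$ be as in Theorem A. For every $k\ge3$ there is a group with a finite $(k+1)$–dimensional classifying space and with $\delta^{(k)}(x)\simeq x^\alpha$.*

The exponent $1$ is realized by free groups, so we obtain the following.

**Corollary C.** *For every $k\ge2$, the set $\mathrm{IP}^{(k)}$ contains every polynomial-time computable number in $[1,\infty)$. In particular it contains $\mathbb Q\cap[1,\infty)$, all real algebraic numbers greater than $1$, and the numbers $e$ and $\pi$.*

This settles which rational and which algebraic numbers lie in $\mathrm{IP}^{(k)}$. It does not determine $\mathrm{IP}^{(k)}$ completely. Our time bound is more restrictive than the one known for $k=1$, and we do not claim that it is necessary.

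Several ingredients come from earlier work. Playing an expanding direction against a contracting one is the source of the sub-Euclidean exponents in [7]. Arranging many copies of a machine around a *hub* relation is the basic design of [11]. Words without repeated two-letter subwords were used by Wise [13]. Lemma 3.2 below is a version for chains of the flaring condition of Bestvina and Feighn [4]. Doubling in order to raise dimension appears in [6] and in Barnard–Brady–Dani [3].

Section 1 sketches the construction, and Section 2 collects facts about fillings and substitutions. Section 3 introduces the free group $F$ and translates the filling problem for $F\rtimes H$ into a problem about chains with coefficients. The group $H$ is built in Sections 4 and 5. Theorem A is proved in Section 6 and Theorem B in Section 7.

## 1 An outline of the construction

This section is informal and is not used in the proofs.

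We start with a machine whose rules are of two kinds, *fast* and *slow*. The group $H$ is the fundamental group of a $2$–complex with a distinguished $2$–cell, the hub. A run of the machine gives a disk made of the hub and one concentric annulus for each step. The circles between the annuli spell out the contents of the stacks, together with a *history word*. A fast rule stretches the history word by a factor $\lambda$, and a slow rule stretches it by a larger factor $\mu$. The machine mixes the two kinds so that the smallest sustainable growth rate is a prescribed number $\gamma\in(\lambda,\mu)$.

Each rule also acts on a free group $F$ by an automorphism with stretch factor $\rho>\mu$. The product of a disk with a suitable segment in $F$ is a $3$–ball whose thickness drops by the factor $\rho$ at each step away from the hub.

Suppose that we follow the machine for $t$ steps, then abandon the stacks and apply a fast rule $s$ times to the history word alone. We choose the segment to have length one at the end. The ball has volume about $\rho^{t+s}$. Abandoning the stacks exposes boundary area about $\rho^s$, and the history word contributes boundary area about $\gamma^t\lambda^s$. If $\lambda=\rho^\beta$ and $\gamma=\rho^{(1-\beta)/(\alpha-1)}$, then the choice $t=(\alpha-1)s$ makes both areas equal to $N=\rho^s$ and makes the volume $N^\alpha$. For example, for $\alpha=5/4$ one may take $\lambda\approx\rho^{7/9}$ and $\gamma\approx\rho^{8/9}$.

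The upper bound has three parts. Away from the hubs there is a linear isoperimetric inequality. Non-positive curvature allows the hubs to be treated one at a time. Finally, for a single hub, certain bounded cocycles show that the machine cannot be disobeyed more cheaply than in the ball just described.

## 2 Preliminaries

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the groups and complexes being constructed. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The $\ell^1$–norm of an integral or real cellular chain $c$ is denoted $\|c\|$.

### Dehn functions and chains

We use the definitions of [6]. A map from a compact $n$–manifold to the $n$–skeleton of a CW complex is *admissible* if the preimage of the open $n$–cells is a disjoint union of open balls, each mapped homeomorphically onto a cell. Its *volume* is the number of these balls.

Let $\widetilde X$ be the universal cover of a finite classifying space for $G$. For an admissible map $f\colon S^k\to\widetilde X$, let $\operatorname{FVol}(f)$ be the least volume of an admissible extension to $B^{k+1}$. Then $\delta^{(k)}(x)$ is the supremum of $\operatorname{FVol}(f)$ over all $f$ of volume at most $x$. For functions, $f\preccurlyeq g$ means that $f(x)\le Cg(Cx)+Cx$ for some $C$, and $\simeq$ is the associated equivalence. Up to $\simeq$, the function $\delta^{(k)}$ depends only on $G$ [2].

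The next lemma is well known; compare [1].

**Lemma 2.1.** *Let $\widetilde X$ be a contractible complex of dimension $k+1$, with $k\ge2$.*

1. *If $f\colon S^k\to\widetilde X$ is admissible, then $\operatorname{FVol}(f)=\|c\|$, where $c$ is the unique chain with $\partial c=f_*[S^k]$.*
2. *If $k\ge3$, then every integral $k$–cycle $y$ equals $f_*[S^k]$ for an admissible map $f$ of volume $\|y\|$.*

*Proof.* The chain $c$ is unique because there are no non-zero $(k+1)$–cycles. Hence every filling has volume at least $\|c\|$. Conversely, join $\|c\|$ suitably oriented characteristic maps by arcs in the $1$–skeleton. This gives an admissible ball of volume $\|c\|$ whose boundary is homologous to $f$ in $\widetilde X^{(k)}$. That skeleton is $(k-1)$–connected, so by the Hurewicz theorem the two spheres are homotopic in it. The homotopy adds no volume.

For (2), join characteristic maps in the same way to obtain a $k$–ball of volume $\|y\|$ carrying $y$. Its boundary is null-homologous in $\widetilde X^{(k-1)}$, and hence null-homotopic there because $k-1\ge2$. Cap off the ball with a null-homotopy. ∎

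### Substitutions

Let $J$ be a finite set with an integer $\ell_i\ge13$ for each $i\in J$. Put $d=\sum\ell_i$, and choose pairwise distinct residues $n_{i,j}\in\mathbb Z/d$ for $i\in J$ and $1\le j<\ell_i$. In the free group with basis $\{a_p\mid p\in\mathbb Z/d\}$ define positive words of length $\ell_i$ by
$$w_{i,p}=a_p\,a_{p+n_{i,1}}\,a_{p+n_{i,1}+n_{i,2}}\cdots .$$
No two-letter word occurs twice in the whole collection. For fixed $i$, the words $w_{i,p}$ have distinct first letters and distinct last letters. Thus the substitution $\sigma_i\colon a_p\mapsto w_{i,p}$ is an immersion of the rose. It lifts to an embedding $\sigma_i\colon T\to T$ of the Cayley tree that fixes the identity. We call these data the *substitution system* with lengths $(\ell_i)$.

A *block of type $i$* is a path in $T$ labeled by some $w_{i,p}$, and a *sheet* is a translate of some $\sigma_i(T)$. A sheet is divided into blocks, namely the images of the edges of $T$, and we say that these *belong* to it. Each block belongs to exactly one sheet. We write $|B|$ for the length of a block $B$.

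**Lemma 2.2** (Independence of blocks). *Let $Y_0$ be a sheet or a single edge, and let $y_0$ be a real $1$–chain in $Y_0$. For any finite real combination of blocks $B$ not belonging to $Y_0$,*
$$\Big\|y_0+\sum n_BB\Big\|\ \ge\ \|y_0\|+\sum(|B|-12)\,|n_B|.$$

*Proof.* Distinct sheets cannot share a path of length four. Indeed, such a path has three interior vertices, and for each sheet at most one of them is an endpoint of one of its blocks. So some vertex is interior to a block of each sheet. The two-letter word read there determines the block, and therefore the sheet.

Fix a vertex $o$ of $Y_0$. For a sheet $Y\ne Y_0$, call an edge of $Y$ *exposed* if it lies in the ball of radius $3$ about the vertex of $Y$ nearest to $o$. No edge of $Y_0$ is called exposed in $Y_0$.

Suppose that an edge $\varepsilon$ lies in two of these subtrees. Their nearest vertices to $o$ both lie on the geodesic from $o$ to $\varepsilon$. The path from the farther one through $\varepsilon$ lies in both subtrees, so it has length at most three. Thus $\varepsilon$ is exposed in one of the two; in case of a tie, use a subtree other than $Y_0$.

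Hence each edge is unexposed in at most one subtree. By the triangle inequality on each edge, the left side is at least the total unexposed mass minus the total exposed mass. A block has at most six exposed edges, and the inequality follows. ∎

For a word $s=i_1\cdots i_n$ over $J$, put $\sigma_s=\sigma_{i_1}\circ\cdots\circ\sigma_{i_n}$ and $\ell_s=\ell_{i_1}\cdots\ell_{i_n}$. For the empty word, $\sigma_\varnothing$ is the identity and $\ell_\varnothing=1$.

**Lemma 2.3.** *There are real $1$–cochains $\varphi_s$ on $T$, one for each word $s$ over $J$, such that:*

1. *$|\varphi_s|\le1/\ell_s$ on every edge;*
2. *$\varphi_\varnothing$ vanishes on all blocks and takes the value $1$ on the edge from $1$ to $a_0$;*
3. *$\varphi_{is}\circ\sigma_i=\varphi_s$, and $\varphi_{is}$ vanishes on all blocks not belonging to $\sigma_i(T)$.*

*Proof.* By Lemma 2.2 with $Y_0$ an edge, condition (2) defines a functional of norm at most $1$ on a subspace of the $1$–chains. Extend it by the Hahn–Banach theorem. Now suppose $\varphi_s$ is given. By Lemma 2.2 with $Y_0=\sigma_i(T)$, together with $\|\sigma_iy\|=\ell_i\|y\|$, condition (3) defines a functional of norm at most $1/(\ell_i\ell_s)$ on the span of the blocks. Extend again. ∎

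## 3 The fibre $F$

Fix a finite set $\Theta$ and an integer $\ell\ge15$. Let $\Phi$ be the free group on $\Theta$, let $R$ be the corresponding rose, and let $\mathcal T$ be the Cayley tree of $\Phi$. Its edges are oriented from $v$ to $v\theta$, and its identity vertex is denoted $o$.

### The automorphisms $\chi_\theta$

Take the substitution system indexed by $\Theta$ with all lengths equal to $\ell$. Let $F$ be free on letters $x_p,y_p$ $(p\in\mathbb Z/d)$, and define
$$\chi_\theta(x_p)=x_p\,w_{\theta,p}(y),\qquad \chi_\theta(y_p)=y_p\,w_{\theta,p}(\chi_\theta(x)).$$
Each formula is a change of basis, so $\chi_\theta$ is an automorphism. We obtain a homomorphism $v\mapsto\chi_v$ from $\Phi$ to $\operatorname{Aut}(F)$.

Let $I\subset\mathbb ZF$ be the augmentation ideal and let $I_{\mathbb R}=I\otimes\mathbb R$. Write $|z|$ for the $\ell^1$–norm of $z$ as an element of $\mathbb RF$. For $v\in\Phi$, let $T_v$ be the Cayley tree of $F$ for the basis $\{\chi_v(x_p),\chi_v(y_p)\}$. Every $z\in I_{\mathbb R}$ bounds a unique $1$–chain in $T_v$, and we write $\|z\|_v$ for the norm of that chain. Then $\|\chi_uz\|_{uv}=\|z\|_v$, and the norms at adjacent vertices are uniformly equivalent.

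If $w\in\Phi$ is a positive word of length $n$, then $\chi_w(x_p)$ and $\chi_w(y_p)$ are positive words. Their lengths $A_n,B_n$ depend only on $n$, and satisfy $A_{n+1}=A_n+\ell B_n$ and $B_{n+1}=B_n+\ell A_{n+1}$. Hence $A_n\asymp B_n\asymp\rho^n$, where $\rho>1$ is given by $\rho+\rho^{-1}=\ell^2+2$. Note that $\rho$ does not depend on $\Theta$. For positive $w$ we conclude that
$$\|z\|_v\lesssim\rho^{|w|}\|z\|_{vw},\qquad \|\chi_{vw}(x_0)-1\|_v\asymp\rho^{|w|}. \tag{3.1}$$

To an edge $e=(v,v\theta)$ of $\mathcal T$ we associate the mixed basis $\{\chi_{v\theta}(x_p),\chi_v(y_p)\}$. Represent $z$ by a chain in the Cayley tree of this basis. Let $\xi_e(z)$ be its mass on the edges of the first kind, labeled $\chi_{v\theta}(x_p)$, and let $\psi_e(z)$ be its mass on the edges of the second kind. Then $\xi_e+\psi_e\asymp\|\cdot\|_v$. We also write $\|\cdot\|_e$ for $\|\cdot\|_v$.

**Lemma 3.2** (Flaring). *Let $v$ be a vertex of $\mathcal T$, let $z_e\in I_{\mathbb R}$ for each edge $e$ at $v$, and let $z=\sum\pm z_e$ with any signs. Then*
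$$(\ell-12)\sum_{e\text{ outgoing}}\xi_e(z_e)\le\|z\|_v+\sum_e\psi_e(z_e),$$
$$(\ell-12)\sum_{e\text{ incoming}}\psi_e(z_e)\le\|z\|_v+\sum_e\xi_e(z_e).$$

*Proof.* We may take $v=o$. The mixed basis is $\{x_pw_{\theta,p}(y),\ y_p\}$ for the outgoing $\theta$–edge and $\{x_p,\ y_pw_{\theta,p}(x)^{-1}\}$ for the incoming one. Rewrite each $z_e$ as a chain in $T_o$.

The $y$–edges of $T_o$ form disjoint copies of $T$. For outgoing $e$, each edge of the first kind contributes one block to this forest, and all of these blocks are distinct. For incoming $e$, edges of the first kind contribute nothing. Each edge of the second kind contributes a single edge. The first inequality now follows from Lemma 2.2 with $y_0=0$.

For the second inequality use the $x$–edges. The blocks, traversed backwards, now come from edges of the second kind with $e$ incoming, and each edge of the first kind contributes a single edge. ∎

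Summing both inequalities over all vertices and using $\ell-12>2$ gives the following.

**Corollary 3.3.** *Every finite $1$–chain $u$ on $\mathcal T$ with coefficients in $I_{\mathbb R}$ satisfies $\sum_e\|u(e)\|_e\lesssim\sum_v\|\partial u(v)\|_v$.*

### The groups $G(K)$

Let $K$ be a finite connected aspherical complex of dimension $k\ge2$, equipped with a homomorphism $h\colon\pi_1K\to\Phi$. Define
$$G(K)=F\rtimes\pi_1K,$$
where $g$ acts on $F$ by $\chi_{h(g)}$. Assign to each cell $\sigma$ of $\widetilde K$ a vertex $h(\sigma)$ of $\mathcal T$, equivariantly. For a chain $c=\sum\sigma\otimes c(\sigma)$ in $C_*(\widetilde K)\otimes I$, put
$$\|c\|=\sum_\sigma\|c(\sigma)\|_{h(\sigma)},\qquad |c|=\sum_\sigma|c(\sigma)|,\qquad \operatorname{Per}(c)=\|\partial c\|+|c|.$$
Here $\partial$ is the boundary operator of $\widetilde K$.

**Proposition 3.4.** *The group $G(K)$ has a finite classifying space of dimension $k+1$. For this space the following hold.*

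1. *If $\|c\|\lesssim\operatorname{Per}(c)^\alpha$ for all $c\in C_k(\widetilde K)\otimes I$, then $\delta^{(k)}(x)\preccurlyeq x^\alpha$.*
2. *If $k\ge3$, then $\delta^{(k)}(\operatorname{Per}(c))\ge\|c\|$ for all such $c$.*
3. *Let $k=2$, let $D$ be a combinatorial disk mapped to $\widetilde K$, with chain $[D]$, and let $z=f-1$ with $f\in F$. Then*
$$\delta^{(2)}\Big(2\operatorname{Area}(D)+\sum_{\varepsilon\subset\partial D}\|z\|_{h(\varepsilon)}\Big)\ \ge\ \|[D]\otimes z\|.$$

*Proof.* Let $G=G(K)$ act on $\widetilde K$ through $\pi_1K$, and on the set $F$ by $(f,g)f'=f\chi_{h(g)}(f')$. The tensor product of $C_*(\widetilde K)$ with the two-term complex $I\hookrightarrow\mathbb ZF$ is a resolution $P_*$ of $\mathbb Z$, with
$$P_n=(C_n(\widetilde K)\otimes\mathbb ZF)\oplus(C_{n-1}(\widetilde K)\otimes I).$$
It has a basis consisting of the elements $\sigma\otimes f$ and $\sigma\otimes\partial\eta$, where $\eta$ is an edge of $T_{h(\sigma)}$. The group $G$ permutes this basis freely with finitely many orbits. In this basis an element $c\in P_{k+1}=C_k(\widetilde K)\otimes I$ has norm $\|c\|$, and its boundary has norm $\operatorname{Per}(c)$.

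We realize $P_*$ by a $G$–complex $\widetilde X$. Begin with $\widetilde K^{(2)}\times F$. Over each vertex $w$ of $\widetilde K$, add the edges of $T_{h(w)}$. For each edge $\varepsilon$ of $\widetilde K$ and each edge $(f,f')$ of $T_{h(\varepsilon)}$, add a $2$–cell. It is bounded by $\varepsilon\times f$, $\varepsilon\times f'$, and the geodesics from $f$ to $f'$ in the trees over the two ends of $\varepsilon$.

The part of this $2$–complex over $\widetilde K^{(1)}$ is a graph of contractible spaces, so it is homotopy equivalent to $\widetilde K^{(1)}\times\{1\}$. Hence the whole $2$–complex is simply connected. Its chain complex is $P_{\le2}$. Inductively, for $n\ge2$, the Hurewicz theorem identifies $\pi_n(\widetilde X^{(n)})$ with $\partial P_{n+1}$, and we attach $(n+1)$–cells equivariantly according to the basis of $P_{n+1}$. The resulting complex is contractible.

Statements (1) and (2) now follow from Lemma 2.1. For (3), join $D\times\{1\}$ to $D\times\{f\}$ by an annulus. Over each edge $\varepsilon$ of $\partial D$, use the $\|z\|_{h(\varepsilon)}$ cells along the geodesic from $1$ to $f$ in $T_{h(\varepsilon)}$. Connect consecutive strips by homotopies inside trees, which have no area. This gives an admissible sphere of the stated volume whose cycle is the boundary of $\pm[D]\otimes z$. Apply Lemma 2.1(1). ∎

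## 4 The machine $M$ and the sector $S$

From now on $\alpha>1$ is fixed and computable in time $O(2^m)$.

### The parameters

Since $(\alpha-1)^2>0$, there is a number $\beta_0$ with $\max\{0,2-\alpha\}<\beta_0<1/\alpha$. Equivalently,
$$0<\beta_0<\frac{1-\beta_0}{\alpha-1}<1.$$
Given $\ell$, with $\rho$ as in Section 3, define
$$\lambda=\lceil\rho^{\beta_0}\rceil,\qquad\beta=\log_\rho\lambda,\qquad\gamma=\rho^{(1-\beta)/(\alpha-1)},\qquad\mu=\lfloor\gamma\rfloor+1 .$$
As $\ell\to\infty$ we have $\rho\sim\ell^2$ and $\beta\to\beta_0$, so $\mu=o(\ell^2)$. Fix $\ell\ge 15$ so large that
$$0<\beta<1,\qquad 13\le\lambda<\gamma<\mu,\qquad(\ell-12)^2\ge28(\mu+1). \tag{4.1}$$

### The machine $M$

A *stack machine* has stacks numbered $1,\dots,q$ and a finite set $\Theta$ of *rules*. Each stack holds a word over a finite alphabet, and initially holds one specified letter. For each stack, a rule prescribes an *instruction* $(i,i')$, where each of $i,i'$ is a letter or is empty. The instruction applies to contents of the form $is$ and changes them to $i's$. A rule applies when all of its instructions do. A *run* is a positive word in $\Theta$ whose rules can be applied in turn to the initial contents. In particular, a prefix of a run is a run.

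One stack can hold the state of a finite control, and two stacks with bottom markers can hold a tape. So stack machines simulate multitape Turing machines with a constant factor loss of time.

Each rule will be declared *fast* or *slow*. Put $\Lambda(\theta)=\lambda$ for fast rules and $\Lambda(\theta)=\mu$ for slow rules, and extend $\Lambda$ multiplicatively to positive words.

**Lemma 4.2.** *There is a stack machine $M$ with fast and slow rules such that:*

1. *every run $w$ satisfies $\Lambda(w)\gtrsim\gamma^{|w|}$;*
2. *there are runs $w_n$ $(n\ge1)$ with $\Lambda(w_n)\asymp\gamma^{|w_n|}$, after which every stack holds one letter, and $|w_n|=c_0n+O(1)$ for some $c_0>0$.*

*Proof.* Let $\kappa=\log(\mu/\gamma)/\log(\gamma/\lambda)>0$. If $w$ has $n_s$ slow letters and $n_f$ fast letters, then
$$\Lambda(w)/\gamma^{|w|}=(\gamma/\lambda)^{\kappa n_s-n_f}.$$
The number $\kappa$ is a rational function of $\alpha$ and of the polynomial-time computable numbers $\log\rho$, $\log\lambda$, $\log\mu$. Hence it is computable in time $O(2^m)$.

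Given $n$ in unary, we can therefore compute $\kappa$ to $\lceil\log_2n\rceil$ places, multiply by $n$ in binary, and convert the integer part to unary, all in time $O(n)$. So for some integer $A$ there is a deterministic stack program with the following behavior. In at most $An$ steps it turns $n$ input tokens into $\kappa n+O(1)$ output tokens, and it clears its input and work stacks down to their bottom markers.

The machine $M$ has an additional *timer* stack and operates in three phases.

- In the first phase it performs $n\ge1$ rounds of $A$ steps, with $n$ chosen nondeterministically. Each step pushes a timer token, and each round pushes an input token.
- In the second phase it runs the program, removing one timer token at each step. It then removes the remaining timer tokens one at a time.
- In the third phase it removes the output tokens, spending $2A$ steps on each, and halts.

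The rules of the first two phases are slow, and those of the third are fast. A run that uses a fast rule has $n_s=2An+O(1)$ and $n_f\le2A\kappa n+O(1)$ for some $n$. This gives (1). The complete run $w_n$ has $n_f=2A\kappa n+O(1)$, which gives (2). ∎

We use the rule set $\Theta$ of $M$ and the integer $\ell$ of (4.1) to define $F$ as in Section 3.

We also add a stack numbered $0$, the *history*. It has alphabet $\Theta$ and is initially empty, and the rule $\theta$ acts on it by the instruction $(\varnothing,\theta)$.

Every instruction is a partial injection on the set of contents, so it can also be applied in reverse. For a reduced word $v\in\Phi$, let $s_j(v)$ be the result of applying $v$ to the initial content of stack $j$ alone, whenever this is defined. A positive word $v$ is a run exactly when $s_1(v),\dots,s_q(v)$ are all defined. The content $s_0(v)$ is defined exactly when $v$ is positive (possibly empty), and it is then $v$ written backwards.

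### The sector $S$

For each stack $j=0,\dots,q$, take a substitution system indexed by its alphabet, and let $V_j$ be the rose of that system. For $j=0$ use the lengths $\Lambda(\theta)$. For $j\ge1$ let all lengths be $13$.

Form a complex $S_j$ from $V_j\vee R$ as follows. Write $t_\theta$ for the petals of $R$. For each rule $\theta$, with instruction $(i,i')$ on stack $j$, and for each petal $a$ of $V_j$, attach a $2$–cell along
$$\sigma_i(a)\;t_\theta\;\sigma_{i'}(a)^{-1}\;t_\theta^{-1}.$$
We call this cell a *$\theta$–tile*, with *top* $\sigma_i(a)$ and *bottom* $\sigma_{i'}(a)$. The group $\pi_1S_j$ is a multiple HNN extension of $\pi_1V_j$.

The *sector* $S$ is the union of $S_0,\dots,S_q$ and $R\times[0,1]$, glued along $R=R\times\{0\}$. Let $m$ be the edge joining the two vertices of $S$. The squares $t_\theta\times[0,1]$ are also regarded as $\theta$–tiles, with top and bottom $m$. The edge $m$ and the edges of the roses $V_j$ are called *horizontal*. The *root* of $S$ is the horizontal path
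$$r=\sigma_{s_0(o)}(a_0)\,\sigma_{s_1(o)}(a_0)\cdots\sigma_{s_q(o)}(a_0)\;m,$$
whose $j$th factor is taken in $V_j$. Let $\tilde r$ be its lift at the base vertex of $\widetilde S$.

Collapsing horizontal edges gives retractions $S\to S_j$ and $S\to R$. The first shows that the lifts of $V_j$ to $\widetilde S$ are trees. The second lifts to a map $h\colon\widetilde S\to\mathcal T$. Each horizontal edge lies over a vertex of $\mathcal T$. Each $\theta$–tile lies over an edge $(v,v\theta)$, with its top over $v$ and its bottom over $v\theta$. When defining norms, we assign to a cell over $(v,v\theta)$ the vertex $v$.

The *horizontal boundary* of a tile is $\partial_h\sigma=\operatorname{top}\sigma-\operatorname{bot}\sigma$.

**Lemma 4.3** (Stack cocycles). *For each $j=0,\dots,q$ there is a real $1$–cochain $\varphi^j$ on $\widetilde S$, supported on the lifts of $V_j$, such that:*

1. *$\varphi^j(\tilde r)=1$, and $\varphi^j(\operatorname{top}\sigma)=\varphi^j(\operatorname{bot}\sigma)$ for every tile $\sigma$;*
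2. *$|\varphi^j|\le1$ on every edge, and $\varphi^j$ vanishes over $v$ unless $s_j(v)$ is defined;*
3. *$|\varphi^0|\le1/\Lambda(v)$ on edges over a positive word $v$.*

*Proof.* We define $\varphi^j$ on $\widetilde S_j$ and pull it back by the retraction. Let $T$ be the lift of $V_j$ at the base vertex. The trees $vT$, for $v\in\Phi\le\pi_1S_j$, are distinct. On $vT$ use the cochain $\varphi_{s_j(v)}$ of Lemma 2.3, whenever $s_j(v)$ is defined. On all other edges use zero. Everything except the assertion about tiles is immediate from that lemma.

Let $\sigma$ be a $\theta$–tile with instruction $(i,i')$, and suppose $\varphi^j(\operatorname{top}\sigma)\ne0$. Then the top lies in a tree $vT$ for which $s_j(v)$ is defined. If $i$ is a letter, the top is a block of type $i$. Lemma 2.3 then forces $s_j(v)=is$ for some $s$, and $\operatorname{top}\sigma=v\sigma_i(\varepsilon)$ for some edge $\varepsilon$ of $T$. If $i$ is empty, the same statements hold trivially.

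It follows that $\operatorname{bot}\sigma=v\theta\,\sigma_{i'}(\varepsilon)$ and $s_j(v\theta)=i's$. So $\varphi^j$ takes the value $\varphi_s(\varepsilon)$ on both top and bottom. The case $\varphi^j(\operatorname{bot}\sigma)\ne0$ is symmetric. ∎

Consider the tiles over a single edge of $\mathcal T$. In any lift of $V_j$, their tops are either distinct edges or distinct blocks of length $13$. Their bottoms are either distinct edges or distinct blocks of length at most $\mu$. The remaining tiles have distinct lifts of $m$ as tops, and likewise as bottoms. By Lemma 2.2, a real chain $u$ on these tiles satisfies
$$\|u\|\le\|\operatorname{top}u\|\le13\|u\|,\qquad\|u\|\le\|\operatorname{bot}u\|\le\mu\|u\|. \tag{4.4}$$

**Lemma 4.5** (Linear inequality in a sector). *Every $c\in C_2(\widetilde S)\otimes I$ satisfies $\|c\|\lesssim\|\partial_hc\|$.*

*Proof.* Let $c_e$ be the part of $c$ over the edge $e$ of $\mathcal T$. Apply $\xi_e$ to every coefficient of $c_e$, and sum over the coefficients and over $e$. Call the result $\Xi$. Define $\Xi^+$ and $\Xi^-$ in the same way from $\operatorname{top}c_e$ and $\operatorname{bot}c_e$. Define $\Psi$ and $\Psi^\pm$ likewise, using $\psi_e$.

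Applying (4.4) to each coordinate in the mixed basis of $e$ gives $\Xi\le\Xi^+\le13\Xi$ and $\Xi\le\Xi^-\le\mu\Xi$. The same inequalities hold for $\Psi$.

Now apply Lemma 3.2 to the coefficient of $\partial_hc$ on each horizontal edge, and sum. With $L=\ell-12$ and $b=\|\partial_hc\|$, we obtain
$$L\,\Xi^+\le b+\Psi^++\Psi^-\le b+14\Psi^-,$$
$$L\,\Psi^-\le b+\Xi^++\Xi^-\le b+(\mu+1)\Xi^+.$$
By (4.1) we have $14(\mu+1)\le L^2/2$. Hence $\Xi^+\lesssim b$, and then $\Psi^-\lesssim b$. Finally $\|c\|\asymp\Xi+\Psi\le\Xi^++\Psi^-$. ∎

## 5 The heptagon complex $K$

Take seven copies of $S$, indexed by $\mathbb Z/7$, and identify $R\times\{1\}$ in each copy with $R\times\{0\}$ in the next. The seven roots then form a loop. Let $K$ be the complex obtained by attaching a $2$–cell along this loop, and let $H=\pi_1K$. The retractions $S\to R$ combine to give $h\colon H\to\Phi$ and $h\colon\widetilde K\to\mathcal T$.

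The lifts of the new $2$–cell to $\widetilde K$ are called *hubs*. The components of the preimage of any one copy of $S$ are called *sectors*. Each tile and each horizontal edge of $\widetilde K$ lies in exactly one sector.

By van Kampen's theorem, $H$ is the direct limit of a heptagon of groups. The face group is trivial and each vertex group is $\pi_1S$. The two edge groups at a vertex are $\pi_1(R\times\{0\})$ and $r\,\pi_1(R\times\{1\})\,r^{-1}$.

**Lemma 5.1.** *These two subgroups of $\pi_1S$ intersect trivially.*

*Proof.* Suppose that the paths $vr$ and $rv'$ are homotopic rel endpoints, where $v$ and $v'$ are loops in the two copies of $R$. The cochain $\varphi^0$ is a cocycle, by Lemma 4.3, so $\varphi^0(v\tilde r)=\varphi^0(\tilde r)=1$. The path $v\tilde r$ contains just one lift of an edge of $V_0$, and that edge lies over $v$. Therefore $v$ is positive and $\Lambda(v)\le1$. This means that $v$ is trivial. ∎

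We use the developability theorem for non-positively curved polygons of groups [8, II.12.28], which goes back to Gersten and Stallings [12], in the following form. *Suppose that a polygon of groups has at least four sides and trivial face group, and that the two edge groups in each vertex group intersect trivially. Then the vertex groups embed in the direct limit, and the complex of cosets of the vertex, edge and face groups is simply connected.*

Thus each sector is a copy of $\widetilde S$. The coset complex $Y$ has a vertex for each sector and a heptagon for each hub. The vertices of a heptagon are the seven sectors containing the roots on the boundary of the hub. The vertex links of $Y$ are bipartite, and they have no multiple edges by Lemma 5.1.

Divide each heptagon into seven unit squares by joining its center to the midpoints of its sides. All links in the resulting square complex have girth at least four, so $Y$ is CAT(0).

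**Lemma 5.2.** *Every non-empty finite set of heptagons in $Y$ has a member with at least four vertices that lie in no other member.*

*Proof.* We may assume that there are at least two members. Fix $y\in Y$, and choose a member $\pi$ whose center $x$ is farthest from $y$. Let $\pi'$ be another member, with center $x'$, that shares a vertex $v$ with $\pi$. Since $d(y,x')\le d(y,x)$, the angle at $x$ between $[x,x']$ and $[x,y]$ is less than $\pi/2$.

If the two heptagons share a side at $v$, then the path from $x$ to $x'$ through the midpoint of that side is a local geodesic. Otherwise they determine disjoint edges in the link of $v$, and the path through $v$ is a local geodesic. In either case $[x,x']$ begins in the closed square of $\pi$ containing $v$.

The link of $x$ is a circle made of seven arcs, each of length one right angle. An open interval of length two right angles meets at most three of these closed arcs. So there are at most three possibilities for $v$. ∎

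**Proposition 5.3.** *The complex $K$ is aspherical.*

*Proof.* Let $c$ be a $2$–cycle in $\widetilde K$, and write $c_\Sigma$ for its part on the tiles of a sector $\Sigma$. Suppose that $c$ involves hubs. By Lemma 5.2, some sector $\Sigma$ is incident to exactly one of them, say with coefficient $n\ne0$. Identify $\Sigma$ with $\widetilde S$ so that the root of this hub becomes $\tilde r$. Then $n\tilde r+\partial_hc_\Sigma=0$. Applying $\varphi^0$ gives $n=0$, a contradiction.

Thus $\partial_hc_\Sigma=0$ for every $\Sigma$. If $c_\Sigma\ne0$, the edges of $\mathcal T$ under its support form a finite forest. Over an edge ending in a leaf of this forest, either the tops or the bottoms sum to zero. This contradicts (4.4). Hence $H_2(\widetilde K)=0$, and $\widetilde K$ is contractible. ∎

## 6 Proof of Theorem A

We show that $G(K)=F\rtimes H$ has $\delta^{(2)}(x)\simeq x^\alpha$.

### The lower bound

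Let $w_n$ be a run from Lemma 4.2(2), and let $\theta$ be a fast rule. Put
$$t=|w_n|,\qquad s=\lceil t/(\alpha-1)\rceil,\qquad W_n=w_n\theta^s,\qquad N_n=\rho^s.$$
Then $N_n\to\infty$ and $N_{n+1}\lesssim N_n$. Also $\rho^t\asymp N_n^{\alpha-1}$, and so $\gamma^t\asymp N_n^{1-\beta}$. Therefore
$$\rho^{|W_n|}\asymp N_n^\alpha,\qquad\Lambda(W_n)\asymp\gamma^t\lambda^s\asymp N_n .$$

We build a disk $D_n$ in $\widetilde K$, starting from a hub over $o$. For a prefix $u$ of $w_n$, put
$$r_u=\sigma_{s_0(u)}(a_0)\cdots\sigma_{s_q(u)}(a_0)\,m .$$
If $u'$ is the next prefix, there is a row of tiles with top $r_u$ and bottom $r_{u'}$. Seven such rows, one from each copy of $S$, form an annulus. Surround the hub with the $t$ annuli obtained in this way.

The outer circle has seven arcs labeled $\sigma_{s_0(w_n)}(a_0)$. To each of them attach $s$ successive rows of $\theta$–tiles from $S_0$. This completes $D_n$, which lies over the geodesic $[o,W_n]$.

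For a cell $\sigma$, let $d(\sigma)$ be the distance from $h(\sigma)$ to $W_n$. The words of the stacks $j\ge1$ in $r_u$ have length at most $13^{|u|+1}\le13\Lambda(u)$. So for any prefix $u$ of $W_n$, the number of $2$–cells of $D_n$ assigned to $u$ is $\lesssim\Lambda(u)$. Thus there are $\lesssim N_n\lambda^{-i}$ two-cells with $d(\sigma)=i$.

The boundary of $D_n$ consists of three kinds of edges:

- $7\Lambda(W_n)$ edges over $W_n$;
- boundedly many edges over $w_n$;
- fourteen edges over each of the last $s$ edges of $[o,W_n]$.

Consequently
$$\sum_{\sigma\subset D_n}2^{d(\sigma)}\lesssim N_n,\qquad\sum_{\varepsilon\subset\partial D_n}\rho^{d(\varepsilon)}\lesssim N_n, \tag{6.1}$$
where the sums run over $2$–cells and boundary edges respectively.

Let $z_n=\chi_{W_n}(x_0)-1$. By (3.1),
$$\|z_n\|_v\asymp\rho^{\,d(v,W_n)}\qquad\text{for }v\in[o,W_n]. \tag{6.2}$$
The disk $D_n$ contains only one hub, so $\|[D_n]\otimes z_n\|\ge\|z_n\|_o\gtrsim N_n^\alpha$. By (6.1), (6.2) and Proposition 3.4(3), there is a constant $C$ with $\delta^{(2)}(CN_n)\gtrsim N_n^\alpha$. The function $\delta^{(2)}$ is non-decreasing and the ratios $N_{n+1}/N_n$ are bounded, so $\delta^{(2)}(x)\succcurlyeq x^\alpha$.

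### The upper bound

We first treat a single root in a single sector.

**Proposition 6.3** (One root). *Suppose that*
$$\tilde r\otimes z=\partial_hc+b,$$
*where $z\in I$, $c\in C_2(\widetilde S)\otimes I$ and $b\in C_1(\widetilde S)\otimes I$. Put $N=\|b\|+|c|$. Then $\|z\|_o\lesssim N^\alpha$.*

*Proof.* We may assume that $z\neq0$, so that $N\ge1$. For a tile $\sigma$, write $\varphi^j(\sigma)$ for the common value of $\varphi^j$ on its top and bottom. Define chains on $\mathcal T$ with coefficients in $I_{\mathbb R}$ by
$$c^j(e)=\sum_{\sigma\text{ over }e}\varphi^j(\sigma)\,c(\sigma),\qquad b^j(v)=\sum_{\varepsilon\text{ over }v}\varphi^j(\varepsilon)\,b(\varepsilon).$$
Applying $\varphi^j$ to the part of the hypothesis that lies over $v$ gives
$$\sum_{e\text{ out of }v}c^j(e)-\sum_{e\text{ into }v}c^j(e)+b^j(v)=\begin{cases}z&\text{if }v=o,\\0&\text{otherwise.}\end{cases} \tag{6.4}$$
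The right side does not depend on $j$, and $\sum_v\|b^j(v)\|_v\le N$. So Corollary 3.3, applied to $c^0-c^j$, yields
$$\sum_e\|c^0(e)-c^j(e)\|_e\lesssim N\qquad(j=1,\dots,q). \tag{6.5}$$

Let $t=\lceil(\alpha-1)\log_\rho N\rceil$, so that $\rho^t\asymp N^{\alpha-1}$ and $\gamma^t\asymp N^{1-\beta}$. Let $\Omega$ be the set of positive words $v$ such that $\Lambda(v)\le2\mu N$ and the prefix of $v$ of length $\min\{|v|,t\}$ is a run. This set is finite, contains $o$, and is closed under taking prefixes.

The chain $c^0$ vanishes on an edge unless both endpoints are positive. Hence summing (6.4) over $\Omega$, with $j=0$, gives
$$z=\sum_{v\in\Omega}b^0(v)+\sum_{e\in E_1}c^0(e)+\sum_{e\in E_2}c^0(e). \tag{6.6}$$
Here $E_1\sqcup E_2$ is the set of edges $(v,v\theta)$ with $v\in\Omega$ and $v\theta\notin\Omega$. Such an edge is placed in $E_1$ if $|v\theta|\le t$ and $v\theta$ is not a run, and in $E_2$ otherwise. We estimate the three sums in turn.

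*The first sum.* We claim that $\rho^{|v|}/\Lambda(v)\lesssim N^{\alpha-1}$ for $v\in\Omega$. This is clear if $|v|\le t$. If $|v|=t+s$ with $s>0$, then Lemma 4.2(1) gives
$$2\mu N\ \ge\ \Lambda(v)\ \gtrsim\ \gamma^t\lambda^s\ \asymp\ N(\rho^s/N)^\beta .$$
Hence $\rho^s\lesssim N$, and
$$\rho^{|v|}/\Lambda(v)\lesssim N^{\alpha-1}(\rho^s/N)^{1-\beta}\lesssim N^{\alpha-1}.$$
This proves the claim. By (3.1) and Lemma 4.3(3),
$$\sum_{v\in\Omega}\|b^0(v)\|_o\ \lesssim\ \sum_{v\in\Omega}\frac{\rho^{|v|}}{\Lambda(v)}\sum_{\varepsilon\text{ over }v}\|b(\varepsilon)\|_v\ \lesssim\ N^\alpha .$$

*The second sum.* If $e=(v,v\theta)\in E_1$, then $s_j(v\theta)$ is undefined for some $j\ge1$, and so $c^j(e)=0$. By (3.1) and (6.5),
$$\sum_{e\in E_1}\|c^0(e)\|_o\ \lesssim\ \rho^t\sum_{j=1}^q\sum_e\|c^0(e)-c^j(e)\|_e\ \lesssim\ N^\alpha .$$

*The third sum.* Call this sum $y$. If $e=(v,v\theta)\in E_2$, then $\Lambda(v\theta)>2\mu N$, and so $\Lambda(v)>2N$. The top of a tile contains at most one lift of an edge of $V_0$. Thus $|\varphi^0(\sigma)|\le1/(2N)$ for every tile over $e$, and $|y|\le|c|/(2N)\le\frac12$.

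Regard $y$ as a $1$–chain in the tree $T_o$. Its coefficient on an edge is the sum of the coefficients of $y\in\mathbb RF$ on one side of that edge. So this coefficient has absolute value at most $\frac12$. The coefficients of $z$ are integers, and therefore $\|z\|_o\le2\|z-y\|_o$. By (6.6) and the first two estimates, this is $\lesssim N^\alpha$. ∎

**Proposition 6.7** (Volume bound). *Every $c\in C_2(\widetilde K)\otimes I$ satisfies $\|c\|\lesssim\operatorname{Per}(c)^\alpha$.*

*Proof.* For a sector $\Sigma$ and a horizontal chain $u\in C_1(\Sigma)\otimes I$, define
$$p_\Sigma(u)=\min\big\{\|u-\partial_hc'\|+|c'|\ \big|\ c'\in C_2(\Sigma)\otimes I\big\}.$$
This function is subadditive and satisfies $p_\Sigma(-u)=p_\Sigma(u)$.

For a hub $\pi$ incident to $\Sigma$, let $r_{\pi,\Sigma}$ be its root in $\Sigma$. There is an isomorphism $\widetilde S\to\Sigma$ that takes $\tilde r$ to $r_{\pi,\Sigma}$ and covers the translation of $\mathcal T$ by $h(\pi)$. If we let $\chi_{h(\pi)}$ act on coefficients, this isomorphism preserves all norms. Hence the number
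$$p(\pi)=p_\Sigma\big(r_{\pi,\Sigma}\otimes c(\pi)\big)$$
is the same for all seven sectors at $\pi$. Proposition 6.3 gives $\|c(\pi)\|_{h(\pi)}\lesssim p(\pi)^\alpha$.

Let $c_\Sigma$ be the part of $c$ on the tiles of $\Sigma$, and let $b_\Sigma$ be the part of $\partial c$ on the horizontal edges of $\Sigma$. Then
$$b_\Sigma=\partial_hc_\Sigma+u_\Sigma,\qquad\text{where}\quad u_\Sigma=\sum_{\pi\text{ incident to }\Sigma}r_{\pi,\Sigma}\otimes c(\pi). \tag{6.8}$$
Taking $c'=-c_\Sigma$ shows that $\sum_\Sigma p_\Sigma(u_\Sigma)\le\operatorname{Per}(c)$.

Apply Lemma 5.2 repeatedly to list the hubs in the support of $c$ so that each has four sectors incident to no later hub. Say that the hub *owns* these four sectors. A sector has at most one owner. By subadditivity, $p_\Sigma(u_\Sigma)$ is at least the value of $p$ on the owner of $\Sigma$ (zero if there is none), minus the sum of its values on the other hubs incident to $\Sigma$. Summing over $\Sigma$ gives
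$$\operatorname{Per}(c)\ \ge\ (4-3)\sum_\pi p(\pi).$$
Since $\alpha>1$, it follows that $\sum_\pi\|c(\pi)\|_{h(\pi)}\lesssim\operatorname{Per}(c)^\alpha$.

Finally, Lemma 4.5 and (6.8) give
$$\sum_\Sigma\|c_\Sigma\|\ \lesssim\ \sum_\Sigma\big(\|b_\Sigma\|+\|u_\Sigma\|\big)\ \lesssim\ \operatorname{Per}(c)+\sum_\pi\|c(\pi)\|_{h(\pi)} .$$
As $\operatorname{Per}(c)$ is a non-negative integer, the right side is $\lesssim\operatorname{Per}(c)^\alpha$. ∎

Proposition 3.4(1) now gives $\delta^{(2)}(x)\preccurlyeq x^\alpha$, which completes the proof of Theorem A.

## 7 Doubling and the proof of Theorem B

### The complexes $K_k$

Put $K_2=K$. Suppose that we have a finite aspherical $k$–complex $K_k$ and a homomorphism $h\colon\pi_1K_k\to\Phi$. Choose a cellular map $f\colon K_k\to R\times K_k$ inducing the monomorphism $g\mapsto(h(g),g)$. Let $K_{k+1}$ consist of two copies of $R\times K_k$ and the cylinder $K_k\times[0,1]$, with one end of the cylinder attached to each copy by $f$.

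This is a graph of aspherical spaces with injective edge maps, so $K_{k+1}$ is a finite aspherical complex of dimension $k+1$. The two projections $\Phi\times\pi_1K_k\to\Phi$ agree on the edge group, and they define $h\colon\pi_1K_{k+1}\to\Phi$.

The universal cover of $K_{k+1}$ is a tree of *products* $\mathcal T\times\widetilde K_k$ and *cylinders* $\widetilde K_k\times[0,1]$. On the base cylinder put $h(\sigma\times[0,1])=h(\sigma)$. On the two adjacent products put $h(v\times\sigma)=v$, and let $h(e\times\sigma)$ be the initial vertex of $e$. Extend equivariantly. The lifted attaching maps send each cell to a chain of bounded norm, and they move the values of $h$ a bounded distance.

We show that $G(K_k)$ has $\delta^{(k)}(x)\simeq x^\alpha$.

### The lower bound

Keep $W_n$, $N_n$, $z_n$ and $d(\sigma)=d(h(\sigma),W_n)$ from Section 6. We construct chains $D=D_n\in C_k(\widetilde K_k)$ with the following properties, where all bounds are independent of $n$.

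1. The support of $D$ lies over a bounded neighborhood of $[o,W_n]$, and it contains a cell $\sigma$ with $h(\sigma)=o$.
2. $\sum_\sigma|D(\sigma)|\,2^{d(\sigma)}\lesssim N_n$.
3. $\sum_\tau|\partial D(\tau)|\,\rho^{d(\tau)}\lesssim N_n$.

For $k=2$ use the disks of Section 6, which satisfy these conditions by (6.1).

Suppose that $D$ is given in $\widetilde K_k$. Define operators on the chains of $\mathcal T\times\widetilde K_k$ by
$$\mathsf C(v\times\sigma)=[W_n,v]\times\sigma,\qquad\mathsf P(v\times\sigma)=W_n\times\sigma,\qquad\mathsf C(e\times\sigma)=\mathsf P(e\times\sigma)=0 .$$
They satisfy $\partial\mathsf C+\mathsf C\partial=\mathrm{id}-\mathsf P$. Let $f_0,f_1$ be the chain maps from the base cylinder to the two adjacent products. Orient the cylinder cells $\bar\sigma=\sigma\times[0,1]$ so that $\partial\bar\sigma=f_1\sigma-f_0\sigma-\overline{\partial\sigma}$. Put
$$D'=\bar D-\mathsf Cf_1D+\mathsf Cf_0D .$$
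Then
$$\partial D'=-\overline{\partial D}+(\mathsf Pf_1D+\mathsf Cf_1\partial D)-(\mathsf Pf_0D+\mathsf Cf_0\partial D).$$

Property (1) for $D'$ is clear. The operator $\mathsf C$ replaces a cell at distance $i$ from $W_n$ by a string of cells running toward $W_n$. That string has total weight $\lesssim2^i$ for the weights in (2), and $\lesssim\rho^i$ for the weights in (3). This proves (2) for $D'$, and it bounds the contribution to (3) of the terms involving $\partial D$. The chains $\mathsf Pf_0D$ and $\mathsf Pf_1D$ lie over $W_n$ and have norm $\lesssim\|D\|\lesssim N_n$. So (3) holds for $D'$, and the induction is complete.

The estimate (6.2) persists on any bounded neighborhood of $[o,W_n]$. Hence the chains $c_n=D_n\otimes z_n$ satisfy $\operatorname{Per}(c_n)\lesssim N_n$ and $\|c_n\|\gtrsim N_n^\alpha$. For $k\ge3$, Proposition 3.4(2) and the bound $N_{n+1}\lesssim N_n$ give $\delta^{(k)}(x)\succcurlyeq x^\alpha$.

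### The upper bound

We prove by induction that $\|c\|\lesssim\operatorname{Per}(c)^\alpha$ for all $c\in C_k(\widetilde K_k)\otimes I$. The case $k=2$ is Proposition 6.7.

Let $c\in C_{k+1}(\widetilde K_{k+1})\otimes I$. Write $c=c'+c''$, with $c'$ supported on the cylinders and $c''$ on the products.

In each cylinder $E$, the chain $c'$ has the form $\overline{c_E}$ for some $k$–chain $c_E$. After a translation, which preserves norms, we may regard $c_E$ as an element of $C_k(\widetilde K_k)\otimes I$. The $k$–cells $\bar\tau$ of $E$ occur in the boundary of no $(k+1)$–cell outside $E$. Therefore $\sum_E\operatorname{Per}(c_E)\le\operatorname{Per}(c)$, and the induction hypothesis gives
$$\|c'\|\lesssim\sum_E\operatorname{Per}(c_E)^\alpha\le\operatorname{Per}(c)^\alpha .$$

Now fix a product and a $k$–cell $\sigma$ of $\widetilde K_k$. The coefficients $c''(e\times\sigma)$ form a $1$–chain on $\mathcal T$. Its boundary consists of the coefficients of $\partial c''$ on the cells $v\times\sigma$. Summing Corollary 3.3 over all $\sigma$ and all products, we find
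$$\|c''\|\ \lesssim\ \|\partial c''\|\ \le\ \|\partial c\|+\|\partial c'\|\ \lesssim\ \operatorname{Per}(c)+\|c'\|\ \lesssim\ \operatorname{Per}(c)^\alpha .$$
This completes the induction. Proposition 3.4(1) gives $\delta^{(k)}(x)\preccurlyeq x^\alpha$, and Theorem B is proved. ∎
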